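\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Clop}{Clop}
\newcommand{\cen}{\mathrel{\zeta}}

\begin{document}

\title{Boolean powers and $B$-separating algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An algebra is $B$-separating if each of its bounded Boolean powers determines the Boolean algebra in the exponent. We characterize the finite $B$-separating algebras by an equational condition. For a finite algebra with a Taylor term we classify the Boolean powers up to isomorphism, and deduce that it is $B$-separating exactly when one of its non-abelian indecomposable direct factors has multiplicity one.
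\end{abstract}

\maketitle

\section*{Introduction}

Boolean powers of general algebras go back to Foster \cite{Fos}. The bounded Boolean power of an algebra $A$ by a Boolean algebra $B$ is the algebra $A^X$ of locally constant functions from the Stone space $X$ of $B$ to $A$. The construction carries phenomena from Boolean algebras to other classes, as in J\'onsson's transfer \cite{Jon} of Hanf's examples \cite{Hanf} to groups. For this to work, $B$ must be recoverable from the power. Following Burris \cite{Bur}, one calls $A$ \emph{$B$-separating} if $A^X\cong A^Y$ always implies $X\cong Y$. The two-element lattice has this property. The two-element group does not, since its Boolean powers are vector spaces. No direct square has it either, because non-isomorphic Boolean algebras can have isomorphic squares.

Early positive results concern groups with trivial center \cite{Jon, NY}. They rest on the fact that the factor congruences form a Boolean algebra, a property studied for general algebras in \cite{BB, Wil}. A non-trivial center can destroy this property, and an isomorphism $A^X\to A^Y$ need not then act point by point. Lawrence \cite{Law} overcame the difficulty for finite subdirectly irreducible groups, which are $B$-separating if and only if they are non-abelian. Finite groups were studied further by Apps \cite{Apps}, and we claim no novelty in their case. More recently, Ru\v{s}kuc and de Witt \cite[Section~6]{RW} returned to the notion in connection with unary algebras.

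The underlying problem is to determine which algebras are $B$-separating. To our knowledge it has remained open for finite algebras, even for those with a Mal'cev term. We give two answers. The first applies to every finite algebra $A$. The isomorphisms between Boolean powers of $A$ form a two-sorted variety, and $A$ is $B$-separating if and only if a single unary term of this variety turns each of them into an isomorphism of Boolean algebras (Theorem~\ref{terms}). The second is structural, and covers all finite algebras with a Taylor term, that is, satisfying some non-trivial idempotent Mal'cev condition. To such an algebra we attach the multiplicities of its non-abelian indecomposable direct factors. The powers of $A$ by $B$ and $B'$ are isomorphic if and only if $|B|=|B'|$ and $B^m\cong B'^m$ for each multiplicity $m$ (Theorem~\ref{classification}). Hence $A$ is $B$-separating if and only if some multiplicity is $1$ (Theorem~\ref{main}). We also extend the positive half of Lawrence's theorem to algebras of any cardinality that have a one-element subalgebra or lie in a congruence modular variety (Theorem~\ref{si}). We do not know whether the first criterion is decidable in general.

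The structural results use two steps of the classical proof of the Krull--Schmidt theorem: direct decompositions commute modulo the center, and Fitting's lemma lifts them from the central quotient. J\'onsson and Tarski \cite{JT} developed these ideas for algebras with a neutral element. We prove the versions we need without such an element.

\section{Preliminary notions}

An \emph{algebra} is a non-empty set with finitary operations; see \cite{BS, MMT} for background. A \emph{Boolean space} is a non-empty compact Hausdorff space $X$ with a base of clopen sets. We write $\Clop(X)$ for its algebra of clopen sets and $mX$ for the sum of $m$ copies of $X$. The algebra of locally constant maps $X\to A$ is denoted by $A^X$, and the elements of $A$ are identified with the constant maps. We have $A^{X+Y}\cong A^X\times A^Y$ and $A^{X\times Y}\cong (A^X)^Y$. For closed $F\subseteq X$ the restriction $A^X\to A^F$ is surjective, where $A^\emptyset$ has one element.

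\begin{defn}
An algebra $A$ is \emph{$B$-separating} if any two Boolean spaces $X$ and $Y$ with $A^X\cong A^Y$ are homeomorphic.
\end{defn}

A \emph{decomposition operation} of an algebra $N$ is a homomorphism $e\colon N\times N\to N$ such that
$$
e(x,x)=x,\qquad e(e(x,y),z)=e(x,z)=e(x,e(y,z)).
$$
These are exactly the operations $e((x_1,x_2),(y_1,y_2))=(x_1,y_2)$ coming from isomorphisms $N\cong N_1\times N_2$ \cite[Section~4.4]{MMT}. So a non-trivial algebra is (directly) indecomposable if and only if its only decomposition operations are the two projections.

The \emph{center} $\zeta$ of $N$ consists of the pairs $(a,b)$ such that
$$
t(a,\bar u)=t(a,\bar v)\iff t(b,\bar u)=t(b,\bar v)
$$
for all terms $t$ and all tuples $\bar u,\bar v$ in $N$. It is a congruence \cite[Section~II.13]{BS}, whose classes we call \emph{central classes}. The algebra is \emph{abelian} if it has only one central class.

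\begin{lem}\label{center}
\begin{enumerate}
\item In $P\times Q$ one has $(p,q)\cen(p',q')$ if and only if $p\cen p'$ and $q\cen q'$. In particular, decomposition operations preserve the center.
\item In $A^X$ one has $f\cen g$ if and only if $f(x)\cen g(x)$ for all $x\in X$.
\end{enumerate}
\end{lem}

\begin{proof}
The ``if'' parts hold because equations are checked coordinatewise. For the converse in $(1)$, use tuples $\bar u,\bar v$ that agree in one of the two coordinates. For the converse in $(2)$, take a clopen $U\ni x$ on which $f$ and $g$ are constant. By $(1)$ we have $f|_U\cen g|_U$ in $A^U$, and it remains to use constant tuples.
\end{proof}

\begin{defn}
An algebra has \emph{affine center} if it has a term $p$ such that $p(a,b,b)=a=p(b,b,a)$ whenever $a\cen b$.
\end{defn}

\begin{example}\label{taylor}
A finite algebra with a Taylor term has a term that is a Mal'cev operation on the classes of every abelian congruence \cite[Theorem~9.6]{HM}, so it has affine center. This covers finite groups, rings, quasigroups, lattices and semilattices, with any additional operations, and all finite algebras in congruence modular varieties. An algebra whose center is the equality relation also has affine center.
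\end{example}

Such a term $p$ is idempotent, and by Lemma~\ref{center} it serves for every direct factor. An abelian algebra with a Mal'cev term $p$ carries an abelian group structure in which $p(x,y,z)=x-y+z$ and every operation has the form $\sum r_i(x_i)+c$, for group endomorphisms $r_i$ and an element $c$ \cite[Chapter~5]{FM}. In an algebra with affine center this applies to each abelian direct factor, and to each central class equipped with the single operation $p$.

\begin{lem}\label{abelian}
Let $L$ be an abelian algebra with a Mal'cev term. If $|\Clop(X)|=|\Clop(Y)|$, then $L^X\cong L^Y$.
\end{lem}

\begin{proof}
We may assume that $X$ is infinite. The group $\mathbb Z^X$ is free by N\"obeling's theorem \cite{Nob}. It is the direct sum of $\mathbb Z\cdot 1$ and the subgroup of functions vanishing at a given point, which is free of rank $|\Clop(X)|$. Hence some isomorphism $\mathbb Z^X\to\mathbb Z^Y$ sends $1$ to $1$. It induces a group isomorphism from $L^X=\mathbb Z^X\otimes L$ to $L^Y=\mathbb Z^Y\otimes L$ that preserves all operations $\sum r_i(x_i)+c$.
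\end{proof}

\begin{lem}\label{ketonen}
There are non-homeomorphic Boolean spaces $X_0$ and $Y_0$, with countably infinite algebras of clopen sets, such that $mX_0\cong mY_0$ for all $m\geq2$.
\end{lem}

\begin{proof}
By Ketonen's theorem \cite{Ket}, every countable commutative semigroup embeds in the semigroup of isomorphism types of countable Boolean algebras under direct product. Apply it to $\{u,v,\infty\}$ with all sums equal to $\infty$, and let $X_0,Y_0$ correspond to $u,v$. The space $X_0$ is non-empty since $X_0\not\cong2X_0$, and then infinite since $2X_0\cong3X_0$. The same holds for $Y_0$.
\end{proof}

\noindent{\bf Convention.} In the rest of the paper $A$ has at least two elements.

\section{A general criterion}

Let $\varphi\colon A^X\to A^Y$ be an isomorphism. A pair of closed sets $F\subseteq X$ and $G\subseteq Y$ is \emph{$\varphi$-invariant} if, for all $f,g\in A^X$,
$$
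f|_F=g|_F\iff \varphi(f)|_G=\varphi(g)|_G.
$$
In this case $\varphi$ induces an isomorphism $A^F\to A^G$. The definition of a $B$-separating algebra asks for no relation between $\varphi$ and the homeomorphism $X\to Y$, but such a relation can always be arranged.

\begin{prop}\label{closed}
An algebra $A$ is $B$-separating if and only if, for every isomorphism $\varphi\colon A^X\to A^Y$, there is a homeomorphism $h\colon X\to Y$ with $h(F)=G$ for all $\varphi$-invariant pairs $(F,G)$.
\end{prop}

\begin{proof}
The condition is clearly sufficient. Assume that $A$ is $B$-separating. If one member of an invariant pair is empty, so is the other. Let $(F_i,G_i)$, $i\in I$, be the remaining invariant pairs, with $(F_0,G_0)=(X,Y)$. Choose pairwise distinct infinite cardinals $\kappa_i$ above the weights of $X$ and $Y$, and a discrete space $\Lambda$ of cardinality greater than every $\kappa_i$. Put $T_i=\{0,1\}^{\kappa_i}\times\Lambda$, where the first factor is a Cantor cube. Let $T$ be the one-point compactification of the sum of the $T_i$. The sets
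$$
\tilde X=(X\times\{\infty\})\cup\bigcup_i(F_i\times T_i),\qquad
\tilde Y=(Y\times\{\infty\})\cup\bigcup_i(G_i\times T_i)
$$
are closed in $X\times T$ and $Y\times T$. They form an invariant pair for the isomorphism $(A^X)^T\to(A^Y)^T$ that applies $\varphi$ at each point of $T$. Thus $A^{\tilde X}\cong A^{\tilde Y}$, and there is a homeomorphism $H\colon\tilde X\to\tilde Y$.

Consider the least weight of a neighbourhood of a point of $\tilde X$. On the open set $F_i\times T_i$ it equals $\kappa_i$. At $(x,\infty)$ it is at least $|\Lambda|$, because every neighbourhood contains all but finitely many of the cubes in $\{x\}\times T_0$. The same holds in $\tilde Y$. Therefore $H$ maps $F_i\times T_i$ onto $G_i\times T_i$, and $X\times\{\infty\}$ onto $Y\times\{\infty\}$. The latter restriction is a homeomorphism $h\colon X\to Y$. Since the closure of $F_i\times T_i$ meets $X\times\{\infty\}$ in $F_i\times\{\infty\}$, and similarly for $G_i$, we get $h(F_i)=G_i$.
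\end{proof}

Now let $A=\{a_1,\dots,a_n\}$ be finite. For a Boolean algebra $B$, possibly trivial, let $A[B]$ be the set of $n$-tuples of pairwise disjoint elements of $B$ with join $1$. A $k$-ary operation $\omega$ of $A$ acts on $A[B]$ by the Boolean terms
$$
\omega(u^1,\dots,u^k)_j=\bigvee\{u^1_{i_1}\wedge\dots\wedge u^k_{i_k}\mid \omega(a_{i_1},\dots,a_{i_k})=a_j\}.
$$
Sending a function to the list of its fibres identifies $A^X$ with $A[\Clop(X)]$. Boolean terms also define a retraction $\nu\colon B^n\to A[B]$: put $\nu(x)_j=x_j\wedge\bigwedge_{i<j}\neg x_i$ for $j<n$, and $\nu(x)_n=\bigwedge_{i<n}\neg x_i$.

\begin{defn}
The two-sorted variety $\mathcal V_A$ consists of the pairs of Boolean algebras $B,B'$ equipped with maps $\Phi\colon B^n\to B'^n$ and $\Psi\colon B'^n\to B^n$, each regarded as a list of $n$ operations, such that
$$
\Phi=\nu\Phi\nu,\qquad\Psi=\nu\Psi\nu,\qquad\Psi\Phi=\nu,\qquad\Phi\Psi=\nu,
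$$
and $\Phi(\omega(\nu x^1,\dots,\nu x^k))=\omega(\Phi x^1,\dots,\Phi x^k)$ for every basic operation $\omega$ of $A$.
\end{defn}

A member of $\mathcal V_A$ is thus the same as a triple $(B,B',\varphi)$, where $\varphi\colon A[B]\to A[B']$ is an isomorphism. The signature of $\mathcal V_A$ is finite.

\begin{thm}\label{terms}
A finite algebra $A$ is $B$-separating if and only if there are unary terms $s$, from the first sort to the second, and $t$, from the second sort to the first, such that $\mathcal V_A$ satisfies
\begin{equation}\label{identities}
s(x\wedge x')=s(x)\wedge s(x'),\qquad t(s(x))=x,\qquad s(t(y))=y.
\end{equation}
\end{thm}

\begin{proof}
If such terms exist, then $s$ is an isomorphism $B\to B'$ in each triple $(B,B',\varphi)$, so $A$ is $B$-separating.

Conversely, assume that $A$ is $B$-separating. Let $\mathbf F=(B,B',\varphi)$ be free in $\mathcal V_A$ on generators $x_\xi$ of the first sort and $y_\xi$ of the second sort, for $\xi<\omega_1$. Both sorts are non-trivial, since $\mathcal V_A$ contains the triple given by the identity of $A$. Under Stone duality, the kernel of a homomorphism with domain $\mathbf F$ is a pair of closed sets. This pair is $\varphi$-invariant because $\Phi$ and $\Psi$ preserve the kernel. Proposition~\ref{closed} therefore gives an isomorphism $\psi\colon B\to B'$ such that
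\begin{equation}\label{compatible}
\sigma(b)=\sigma(c)\iff\sigma(\psi b)=\sigma(\psi c)
\end{equation}
for all $b,c\in B$ and all homomorphisms $\sigma$ with domain $\mathbf F$. It follows that $\psi$ induces an isomorphism with the same property on each homomorphic image of $\mathbf F$.

Express $\psi(x_\xi)$ and $\psi^{-1}(y_\xi)$ as terms in the generators with indices in a finite set $S_\xi\ni\xi$. Let $s_\xi(x_\xi)$ be obtained from the first term by replacing every generator other than $x_\xi$ by $0$. Obtain $t_\xi(y_\xi)$ from the second term in the same way. By the $\Delta$-system lemma there are an uncountable $J\subseteq\omega_1$ and a finite set $R$ with $S_\xi\cap S_\eta=R$ for all distinct $\xi,\eta\in J$. After removing $R$ from $J$, we have $\eta\notin S_\xi$ for all distinct $\xi,\eta\in J$. There are only countably many unary terms, so we may also assume that $s_\xi=s$ and $t_\xi=t$ for all $\xi\in J$.

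Split $J$ into infinite sets $J_1$ and $J_2$. Keep the generators $x_\xi$ with $\xi\in J_1$ and $y_\xi$ with $\xi\in J_2$, and send all others to $0$. This maps $\mathbf F$ onto the free algebra $\mathbf F'$ on the generators we kept. The isomorphism induced on $\mathbf F'$, again denoted by $\psi$, satisfies $\psi(x_\xi)=s(x_\xi)$ for $\xi\in J_1$ and $\psi^{-1}(y_\xi)=t(y_\xi)$ for $\xi\in J_2$.

Let $b$ belong to the first sort of $\mathbf F'$. Choose $\xi\in J_1$ such that $b$ and $\psi(b)$ can be expressed without $x_\xi$. Let $\sigma$ be the endomorphism that sends $x_\xi$ to $b$ and fixes the other generators. Then $\sigma(x_\xi)=\sigma(b)$, and \eqref{compatible} gives
$$
s(b)=\sigma(\psi x_\xi)=\sigma(\psi b)=\psi(b).
$$
In the same way $t=\psi^{-1}$ on $\mathbf F'$. So the identities \eqref{identities} hold in $\mathbf F'$, and hence in $\mathcal V_A$.
\end{proof}

\begin{cor}\label{re}
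The finite $B$-separating algebras of finite signature form a recursively enumerable set.
\end{cor}

\begin{proof}
A finite set of axioms for $\mathcal V_A$ can be computed from $A$. One then searches for terms $s,t$ and for equational proofs of \eqref{identities}.
\end{proof}

\section{Direct decompositions and the center}

We now turn to structural criteria. The first lemma holds for arbitrary algebras. It is a form, modulo the center, of the strict refinement property of \cite{CJT}; compare \cite{BB, Wil} for the case of a trivial center.

\begin{lem}\label{commute}
Let $e$ be a decomposition operation of $N=P\times Q$, and write $x_P$ for the $P$-coordinate of $x\in N$. If $x_P\cen x'_P$ and $y_P\cen y'_P$, then $e(x,y)_P\cen e(x',y')_P$.
\end{lem}

\begin{proof}
By Lemma~\ref{center}(1) we may assume that $x_P=x'_P$ and $y_P=y'_P$. We can change one argument at a time, and $(x,y)\mapsto e(y,x)$ is also a decomposition operation, so we may assume that $y=y'$. Put $z=e(x,y)$ and $z'=e(x',y)$. By symmetry it is enough to show that $t(z_P,\bar u)=t(z_P,\bar v)$ implies $t(z'_P,\bar u)=t(z'_P,\bar v)$.

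Fix a tuple $\bar w$ in $Q$ of the same length as $\bar u$. Consider the tuples $U=(\bar u,\bar w)$, $V=(\bar v,\bar w)$ and $M=e(V,U)$ in $N$, and the sets
\begin{align*}
D&=\{n\in N\mid t(n,U)=t(n,V)\},\\
D_1&=\{n\in N\mid t(n,U)=t(n,M)\},\\
D_2&=\{n\in N\mid t(n,M)=t(n,V)\}.
\end{align*}
Write $n_1,n_2$ for the coordinates of $n$ in the decomposition given by $e$. As $M_1=V_1$ and $M_2=U_2$, we have $n\in D_i$ if and only if $t(n_i,U_i)=t(n_i,V_i)$. So membership in $D_i$ depends only on $n_i$, and $D=D_1\cap D_2$.

The set $D_1$ is the solution set of an equation in $P\times Q$, so it is the product of a subset of $P$ and a subset of $Q$. Since $\{z_P\}\times Q\subseteq D\subseteq D_1$, the second subset is $Q$. Thus membership in $D_1$ also depends only on $n_P$.

Now $z\in D$ gives $x\in D_1$ and $y\in D_2$. Then $x'\in D_1$, and so $z'\in D_1\cap D_2=D$. Taking $P$-coordinates completes the proof.
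\end{proof}

\noindent{\bf Convention.} Fix a factorization
\begin{equation}\label{factorization}
A=L\times C_1\times\dots\times C_r,
\end{equation}
where $L$ is abelian, possibly trivial, and each $C_k$ is non-abelian. In this section $r\geq1$. We identify $rX$ with $X\times\{1,\dots,r\}$. For $z=(x,k)\in rX$, let $\pi_z\colon A^X\to C_k$ take the $k$-th coordinate of the value at $x$. For a clopen $W\subseteq rX$, let $e_W$ be the decomposition operation of $A^X$ that takes the coordinates in $W$ from its first argument, and all other coordinates, including those in $L$, from its second argument.

\begin{lem}\label{local}
Let $e$ be a decomposition operation of $A^X$ and let $z=(x,k)\in rX$. There is a unique decomposition operation $e_z$ of $C_k/\zeta$ such that, for all $f,g\in A^X$,
$$
\pi_z(e(f,g))/\zeta=e_z(\pi_z(f)/\zeta,\pi_z(g)/\zeta).
$$
\end{lem}

\begin{proof}
Suppose that $\pi_zf\cen\pi_zf'$ and $\pi_zg\cen\pi_zg'$. Take a clopen $U\ni x$ on which these four functions are constant. Lemma~\ref{commute}, applied to the direct factor $P=C_k^U$, and Lemma~\ref{center}(2) give $\pi_ze(f,g)\cen\pi_ze(f',g')$. Hence $e_z$ is well defined. Since $A^X\to C_k/\zeta$ is a surjective homomorphism, $e_z$ is a homomorphism and satisfies the same identities as $e$.
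\end{proof}

We call the factorization \eqref{factorization} \emph{rigid} if $e_z$ is a projection for all $X$, $e$ and $z$. In this case we write $|e|$ for the set of $z\in rX$ such that $e_z$ is the first projection.

\begin{prop}\label{homeo}
Assume that \eqref{factorization} is rigid, and let $\varphi\colon A^X\to A^Y$ be an isomorphism. There is a unique homeomorphism $\theta\colon rX\to rY$ such that $\theta(|e|)=|e'|$ whenever $\varphi$ carries the decomposition operation $e$ to $e'$.
\end{prop}

\begin{proof}
Choose $a,b\in A$ whose $k$-th coordinates lie in different central classes for every $k$. Then $z\in|e|$ if and only if $\pi_ze(a,b)\cen\pi_za$, so $|e|$ is clopen. Every clopen set occurs, since $|e_W|=W$. For two decomposition operations $d,e$ of $A^X$, Lemmas~\ref{center} and~\ref{local} give
$$
|d|\subseteq|e|\iff d(e(f,g),g)\cen d(f,g)\ \text{ for all }f,g\in A^X.
$$
The right-hand side is preserved by isomorphisms. So $|e|\mapsto|e'|$ is a well-defined order isomorphism $\Clop(rX)\to\Clop(rY)$, and Stone duality applies.
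\end{proof}

\begin{thm}\label{si}
A non-abelian algebra $A$, of any cardinality, is $B$-separating in each of the following cases:
\begin{enumerate}
\item $A/\zeta$ is indecomposable;
\item $A$ is subdirectly irreducible and has a one-element subalgebra;
\item $A$ is subdirectly irreducible and lies in a congruence modular variety.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{homeo} it suffices to show that the factorization with $r=1$ and $C_1=A$ is rigid. This is immediate in case $(1)$. Let $S$ be a one-element subalgebra in case $(2)$, and let $S=A$ in case $(3)$.

Let $e$ correspond to $A^X\cong N_1\times N_2$, and suppose that $e_x$ is not a projection. Then there are pairs $(a,b)$ and $(a',b')$ outside $\zeta$ with $e(a,b)(x)\cen a$ and $e(a',b')(x)\cen b'$. Take a clopen $U\ni x$ on which $e(a,b)$ and $e(a',b')$ are constant. For $c\in A$ and $s\in S$, let $[c,s]$ be the function equal to $c$ on $U$ and to $s$ elsewhere, and let $[c,s]_i$ be its coordinate in $N_i$. Put
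$$
\alpha_i=\{(c,d)\in A^2\mid [c,s]_i=[d,s]_i\text{ for some }s\in S\}.
$$
Here ``some'' can be replaced by ``all''. This is trivial in case $(2)$, and in case $(3)$ it is the Shifting Lemma \cite[Chapter~2]{FM} in $A\times A$. Hence $\alpha_1$ and $\alpha_2$ are congruences whose intersection is the equality relation.

Fix $s\in S$. By Lemma~\ref{local} and the choice of $U$ we have $e([a,s],[b,s])\cen[a,s]$, that is, $[a,s]_2\cen[b,s]_2$. After exchanging $a$ and $b$ if necessary, there are $t,\bar u,\bar v$ such that $t(a,\bar u)=t(a,\bar v)$, while $c=t(b,\bar u)$ and $d=t(b,\bar v)$ are distinct. The equality
$$
t([a,s]_2,[\bar u,s]_2)=t([a,s]_2,[\bar v,s]_2)
$$
remains true with $[b,s]_2$ in place of $[a,s]_2$. It then says that $[c,s']_2=[d,s']_2$ for $s'=t(s,\dots,s)$. So $\alpha_2$ is non-trivial. The pair $(a',b')$ shows in the same way that $\alpha_1$ is non-trivial. This contradicts subdirect irreducibility.
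\end{proof}

\section{A Fitting lemma for algebras with affine center}

An indecomposable algebra may have a decomposable central quotient, as the quaternion group does. We show that, for a finite algebra with affine center, the operations $e_z$ nevertheless lift to decomposition operations of $C_k$.

\begin{lem}\label{additive}
Let $P$ and $Q$ be sets, each with an idempotent ternary operation $p$, and assume that $P$ is finite. Let $K$ be an abelian group with $p(x,y,z)=x-y+z$. If $h\colon P\times Q\to K$ preserves $p$, then for all $x,x_0\in P$ the difference $h(x,y)-h(x_0,y)$ does not depend on $y$.
\end{lem}

\begin{proof}
Fix $x_0\in P$ and $y_0\in Q$, and put
$$
\delta(x,y)=h(x,y)-h(x_0,y)-h(x,y_0)+h(x_0,y_0).
$$
By idempotence $\delta$ preserves $p$, and it vanishes if $x=x_0$ or $y=y_0$. Define $\sigma x=p(x,x_0,x_0)$ and $\tau x=p(x_0,x_0,x)$ on $P$, and define $\sigma,\tau$ on $Q$ in the same way using $y_0$. Then
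$$
\delta(\sigma x,\sigma y)=\delta(\tau x,\tau y)=\delta(x,y),\qquad\delta(\sigma x,\tau y)=0
$$
for all $x,y$. Given $x$, finiteness provides $k>l$ with $\sigma^k\tau x=\sigma^l\tau x$. Hence
$$
\delta(x,y)=\delta(\sigma^l\tau x,\sigma^l\tau y)=\delta(\sigma^k\tau x,\sigma^l\tau y)=\delta(\sigma^{k-l}\tau x,\tau y)=0.\qedhere
$$
\end{proof}

Let $d$ be a decomposition operation of $C/\zeta$. We say that a homomorphism $f\colon C\times C\times A\to C$ \emph{lies over} $d$ if, identically,
$$
f(x,x,a)=x,\qquad f(x,y,a)/\zeta=d(x/\zeta,y/\zeta).
$$

\begin{prop}\label{fitting}
Let $A$ be a finite algebra with affine center, let $C$ be a direct factor of $A$, and let $f\colon C\times C\times A\to C$ lie over $d$. Let $g(-,y,a)$ be the $|C|!$-th iterate of the map $f(-,y,a)$. Then $g(x,y,a)$ does not depend on $a$, and is a decomposition operation of $C$ inducing $d$.
\end{prop}

\begin{proof}
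The map $g$ is a homomorphism lying over $d$, and the choice of the exponent gives
\begin{equation}\label{idempotent}
g(g(x,y,a),y,a)=g(x,y,a).
\end{equation}
We first show, using only these properties, that
\begin{equation}\label{someall}
g(x,y,a)=g(x',y,a)\quad\Longrightarrow\quad g(x,y',a')=g(x',y',a')\ \text{ for all }y',a'.
\end{equation}
Let $C/\zeta=W_1\times W_2$ be the decomposition given by $d$, and let $p$ witness that $A$ has affine center. The hypothesis of \eqref{someall} implies that $x$ and $x'$ have the same image $w\in W_1$. The set $P$ of all elements of $C$ with image $w$ is closed under $p$. Fix $y',a'$ and define
$$
h\colon P\times(C\times A)\to C,\qquad h(u,(v,b))=g(g(u,v,b),y',a').
$$
This map preserves $p$, because $p$ is idempotent. All its values lie in one central class, determined by $w$ and the image of $y'$ in $W_2$. This class is an abelian group with $p(x,y,z)=x-y+z$. By Lemma~\ref{additive}, $h(x,(v,b))-h(x',(v,b))$ does not depend on $(v,b)$. It vanishes at $(y,a)$. At $(y',a')$ it equals $g(x,y',a')-g(x',y',a')$, by \eqref{idempotent}. This proves \eqref{someall}.

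Write $x\mathrel\alpha x'$ if $g(x,y,a)=g(x',y,a)$ for some $y,a$. The relation $\alpha$ is a subalgebra of $C^2$, and by \eqref{someall} it is an equivalence relation. So it is a congruence. For $m=g(x,y,a)$, equation \eqref{idempotent} gives $m\mathrel\alpha x$, and therefore
$$
g(x,m,a)=g(m,m,a)=m=g(x,y,a).
$$
This is \eqref{idempotent} for the homomorphism $(x,y,a)\mapsto g(y,x,a)$, which lies over the operation opposite to $d$. So \eqref{someall} also holds in the second argument. We get a congruence $\beta$, with $y\mathrel\beta y'$ if $g(x,y,a)=g(x,y',a)$ for some, equivalently all, $x,a$. The last display shows that $m\mathrel\beta y$.

Finally, if $x\mathrel\alpha y$ and $x\mathrel\beta y$, then $x=g(x,x,a)=g(y,x,a)=g(y,y,a)=y$. Thus $C\cong C/\alpha\times C/\beta$, and $g(x,y,a)$ is the unique element that is $\alpha$-related to $x$ and $\beta$-related to $y$.
\end{proof}

For a given index $k$, and for $a\in A$ and $c\in C_k$, we denote by $a[c]$ the element obtained from $a$ by replacing its $k$-th coordinate with $c$.

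\begin{cor}\label{rigid}
Let $A$ be a finite algebra with affine center, and assume that the factors $C_k$ in \eqref{factorization} are indecomposable. Then the factorization is rigid. Moreover, if $z=(x,k)\in|e|$, $a\in A$ and $c'\in C_k$, then the map $c\mapsto\pi_ze(a[c],a[c'])$ is a permutation of $C_k$.
\end{cor}

\begin{proof}
For any $z=(x,k)$, the homomorphism $f(c,c',a)=\pi_ze(a[c],a[c'])$ lies over $e_z$. The decomposition operation $g$ of Proposition~\ref{fitting} is a projection, and so $e_z$ is the same projection. The two projections of $C_k/\zeta$ are distinct, because $C_k$ is non-abelian. Hence, if $z\in|e|$, then $g$ is the first projection, and an iterate of $f(-,c',a)$ is the identity.
\end{proof}

\section{Isomorphisms between Boolean powers}

In this section $A$ is a finite algebra with affine center, for instance a finite algebra with a Taylor term. Factor $A$ into indecomposable algebras in any way, and collect the abelian factors into $L$. This gives a factorization \eqref{factorization} with $r\geq0$ in which each $C_k$ is indecomposable.

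\begin{defn}\label{multiplicity}
We write $k\sim l$ if there is a homomorphism $g\colon C_k\times A\to C_l$ such that $g(-,a)$ is bijective for every $a\in A$. Equivalently, there is an isomorphism $C_k\times A\to C_l\times A$ commuting with the projections to $A$. The sizes of the classes of the equivalence relation $\sim$ on $\{1,\dots,r\}$ are the \emph{multiplicities} of the factorization.
\end{defn}

\begin{rem}\label{pointed}
If $A$ has a one-element subalgebra $\{a\}$, then $g(-,a)$ is a homomorphism. In this case $k\sim l$ just means that $C_k\cong C_l$.
\end{rem}

\begin{prop}\label{labels}
Let $r\geq1$, let $\varphi\colon A^X\to A^Y$ be an isomorphism, and let $\theta\colon rX\to rY$ be the homeomorphism given by Corollary~\ref{rigid} and Proposition~\ref{homeo}. If $\theta(x,k)=(y,l)$, then $k\sim l$.
\end{prop}

\begin{proof}
Put $z=(x,k)$ and $z'=(y,l)$, and consider the homomorphism
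$$
g\colon C_k\times A\to C_l,\qquad g(c,a)=\pi_{z'}\varphi(a[c]).
$$
Suppose that $g(c,a)=g(c',a)$. The set $V$ of points of $rY$ at which $\varphi(a[c])$ and $\varphi(a[c'])$ have the same coordinate is clopen and contains $z'$. We have
$$
e_V(\varphi(a[c]),\varphi(a[c']))=\varphi(a[c']).
$$
Let $e$ be the decomposition operation of $A^X$ that $\varphi$ carries to $e_V$. Then $z\in\theta^{-1}(V)=|e|$, and
$$
\pi_ze(a[c],a[c'])=c'=\pi_ze(a[c'],a[c']).
$$
Corollary~\ref{rigid} gives $c=c'$. So each $g(-,a)$ is injective, and $|C_k|\leq|C_l|$. The same argument for $\varphi^{-1}$ and $\theta^{-1}$ gives $|C_l|\leq|C_k|$. Hence each $g(-,a)$ is bijective.
\end{proof}

\begin{thm}\label{classification}
Let $A$ be a finite algebra with affine center. For Boolean spaces $X$ and $Y$ the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $A^X\cong A^Y$;
\item[(ii)] $|\Clop(X)|=|\Clop(Y)|$, and $mX\cong mY$ for every multiplicity $m$.
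\end{enumerate}
\end{thm}

\begin{proof}
$(i)\Rightarrow(ii)$ The cardinality of $A^X$ is $|A|^{|X|}$ if $X$ is finite and $|\Clop(X)|$ otherwise. This gives the first assertion. For each class $K$ of $\sim$, Proposition~\ref{labels} shows that $\theta$ maps $X\times K$ onto $Y\times K$. This gives the second.

$(ii)\Rightarrow(i)$ We may assume that $X$ and $Y$ are infinite. By Lemma~\ref{abelian} we have $L^X\cong L^Y$, which settles the case $r=0$. For $r\geq1$, choose a homeomorphism $\theta\colon rX\to rY$ that maps $X\times K$ onto $Y\times K$ for each class $K$. Partition $rX$ into finitely many non-empty clopen sets $W_i$ such that $W_i\subseteq X\times\{k_i\}$ and $\theta(W_i)\subseteq Y\times\{l_i\}$ for suitable $k_i,l_i$. Then $k_i\sim l_i$, and
$$
A^X\cong L^X\times\prod_iC_{k_i}^{W_i},\qquad A^Y\cong L^X\times\prod_iC_{l_i}^{W_i}.
$$
Since $X$ and $Y$ are infinite, we can choose $2r$ distinct points $z_k\in X\times\{k\}$ and $z'_k\in\theta^{-1}(Y\times\{k\})$, for $1\leq k\leq r$. Refine the partition so that they lie in different parts.

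We pass from the first product to the second by replacing one factor at a time. Suppose that $g$ witnesses $k\sim l$, and that $\varepsilon\colon Q\to A$ is a homomorphism. Then
$$
C_k^W\times Q\to C_l^W\times Q,\qquad(u,q)\mapsto\bigl(w\mapsto g(u(w),\varepsilon(q)),\ q\bigr)
$$
is an isomorphism. We apply this with $Q$ the product of all the other current factors. Evaluation at points provides $\varepsilon$, as long as each of $C_1,\dots,C_r$ is the base of one of these factors.

First replace the factors on the parts containing $z'_1,\dots,z'_r$. During these steps the parts containing $z_1,\dots,z_r$ supply the required bases. Afterwards the part containing $z'_k$ has base $C_k$, so these parts supply the bases for all remaining replacements.
\end{proof}

\begin{thm}\label{main}
Let $A$ be a finite algebra with a Taylor term or, more generally, with affine center. The following conditions are equivalent:
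\begin{enumerate}
\item[(i)] $A$ is $B$-separating;
\item[(ii)] $A[B]\cong A[B']$ implies $B\cong B'$ for all countably infinite Boolean algebras $B,B'$;
\item[(iii)] one of the multiplicities is equal to $1$.
\end{enumerate}
In particular, if $A$ is indecomposable, then it is $B$-separating if and only if it is non-abelian.
\end{thm}

\begin{proof}
The implication $(i)\Rightarrow(ii)$ is trivial, and $(iii)\Rightarrow(i)$ follows from Theorem~\ref{classification}. If $(iii)$ fails, the same theorem gives $A^{X_0}\cong A^{Y_0}$ for the spaces of Lemma~\ref{ketonen}, so $(ii)$ fails.
\end{proof}

Condition $(iii)$ is therefore independent of the chosen factorization. For a finite signature it can be checked by a finite computation from the operation tables.

\section{Examples}

We first apply Theorem~\ref{main} to classical structures. The other examples show that $\sim$ cannot be replaced by isomorphism, and that both directions of the theorem fail without the hypothesis on the center.

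\subsection*{Groups, loops and rings}
These algebras have a Mal'cev term and a one-element subalgebra, so Remark~\ref{pointed} applies. A finite group or loop is $B$-separating if and only if, in a factorization into indecomposables, some factor that is not an abelian group occurs exactly once up to isomorphism. The same holds for a finite ring, not necessarily associative or unital, with ``not an abelian group'' replaced by ``has non-zero multiplication''. This includes finite Lie rings.

The full list of multiplicities matters, and not only their greatest common divisor. If $G$ and $H$ are the two non-abelian groups of order $8$, then $G\times H^2$ is $B$-separating, while $G^2\times H^3$ is not.

\subsection*{Groups with a unary operation}
Let $C$ be the quaternion group with the extra operation $u(x)=x$, and let $D$ be the same group with $u(x)=-x$. These algebras are non-abelian, indecomposable and not isomorphic.

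The algebra $C\times D$ is $B$-separating. Indeed, suppose that $g\colon C\times(C\times D)\to D$ is as in Definition~\ref{multiplicity}. The elements $g(1,1,d)$ commute with the image of $g(-,1,1)$, so they lie in $\{\pm1\}$. Since $-1$ is a commutator, $g(1,1,-1)=1$. But preservation of $u$ gives $g(1,1,-1)=-1$. Hence both multiplicities are $1$.

Now let $L$ be the group $\{\pm1\}$ with $u(x)=-x$, which is an abelian algebra. For $A=L\times C\times D$, the homomorphism $g(x,(\varepsilon,c,d))=\varepsilon x$ from $C\times A$ to $D$ shows that the only multiplicity is $2$. So multiplying by an abelian algebra can destroy $B$-separation.

\subsection*{A unary algebra}
Let $A=\{0,1,*\}$ have two unary operations $\sigma$ and $\tau$ that fix $0$ and $1$, with $\sigma(*)=0$ and $\tau(*)=1$. Like every unary algebra, $A$ is abelian. The fixed points of $\sigma$ in $A^X$ are the characteristic functions $\chi_U$ of clopen sets. Moreover, $U\subseteq V$ if and only if there is $f\in A^X$ with $\sigma f=\chi_U$ and $\tau f=\chi_V$. Thus $A^X$ determines $\Clop(X)$, and $A$ is $B$-separating although it has no non-abelian factor.

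\subsection*{A commutative semigroup}
Let $W$ be the semilattice $\{0,1\}^2$. Let $S$ be the disjoint union of four sets $S_w$, $w\in W$, of sizes $2,2,2,5$. Choose $\hat w\in S_w$, and put $st=\widehat{v\wedge w}$ for $s\in S_v$ and $t\in S_w$. The semigroup $S$ is indecomposable, having $11$ elements. It is non-abelian, since it contains a two-element semilattice.

In $S^X$ the product of two elements is obtained by multiplying their images in $W^X$ and applying the section induced by $w\mapsto\hat w$. For the spaces of Lemma~\ref{ketonen} we have
$$
W^{X_0}\cong\{0,1\}^{2X_0}\cong\{0,1\}^{2Y_0}\cong W^{Y_0}.
$$
All fibres of $S^{X_0}\to W^{X_0}$ and $S^{Y_0}\to W^{Y_0}$ are countably infinite. Choosing bijections between corresponding fibres that respect the sections, we get $S^{X_0}\cong S^{Y_0}$. So $S$ is not $B$-separating.

\begin{rem}
The last two examples show that, for arbitrary finite algebras, the condition of Theorem~\ref{terms} does not reduce to the multiplicity criterion. By Corollary~\ref{re} it is semidecidable in finite signatures, and by Theorem~\ref{main} it is decidable when the center is affine. Its decidability in general is left open. For the wider theory of direct factorization we refer to \cite{CJT, JT} and \cite[Chapter~5]{MMT}. The substitution argument at the end of the proof of Theorem~\ref{terms} is of a kind familiar from the theory of congruence-preserving functions, for which see \cite{KP}.
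\end{rem}

\end{document}
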